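\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mass}[1]{\langle #1,1\rangle}

\title{Failure of subadditivity for the Lipschitz harmonic capacity\\ of moderately close holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study how the Lipschitz harmonic capacity $\kappa$ behaves under unions. By theorems of Tolsa and Volberg, $\kappa$ is semiadditive. We prove that it is not subadditive in any dimension $n\ge2$, and that even $\kappa(E\cup F)\le\kappa(E)+C\kappa(F)$ fails for every constant $C$. Indeed, adding a small ball $F$ can raise the capacity by $\frac12\kappa(F)^\theta$, with $\theta<1$. The same holds for the $C^1$ harmonic capacity and for the positive analytic capacity $\gamma_+$. If $n\ge3$, three equal balls already violate subadditivity, also for the Clifford analogue of analytic capacity. The proofs represent the capacity of a union of small balls by real analytic maps of the ratios between radii and distances.

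\section{Introduction}

Capacities defined by a bound on a singular integral govern removability and approximation problems for holomorphic and harmonic functions. Their behavior under unions has been a central question since the work of Vitushkin \cite{Vi}. This paper deals with the capacity associated with Lipschitz harmonic functions (cf.~Paramonov \cite{Pa}, Mattila and Paramonov \cite{MaPa}).

To describe the problem, we take an integer $n\ge2$ and we set
\[
s\equiv n-1\,,\qquad K(x)\equiv x/|x|^n\quad\forall x\in\R^n\setminus\{0\}\,.
\]
Up to normalization, the Lipschitz harmonic capacity of a compact set $E\subseteq\R^n$ is
\[
\kappa(E)\equiv\sup\big\{\mass{T}:\ T\text{ a real distribution supported in }E,\ |K*T|\le1\text{ a.e.~in }\R^n\big\}\,.
\]
If $K*T$ is required to be continuous, one obtains the $C^1$ harmonic capacity $\kappa_c$. If $T$ is required to be a positive measure, one obtains $\kappa_+$. For $n=2$, $\kappa_+$ is the positive analytic capacity $\gamma_+$, while complex distributions lead to the analytic capacity $\gamma$.

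All these capacities are semiadditive, \textit{i.e.}, they satisfy an inequality of the form
\begin{equation}\label{semi}
\kappa(E\cup F)\le C\big(\kappa(E)+\kappa(F)\big)\,.
\end{equation}
This is due to Tolsa \cite{To} for $\gamma$, and hence for $\kappa$ and $\gamma_+$ in the plane, which he proved comparable to $\gamma$. It is due to Volberg \cite{Vo} for $\kappa$ and $\kappa_+$ in higher dimension, and to Ruiz de Villa and Tolsa \cite{RuTo} for $\kappa_c$. Whether $\gamma$ is subadditive, \textit{i.e.}, whether it satisfies \eqref{semi} with $C=1$, was a long-standing problem. Suita \cite{Su} treated two disjoint continua. Younsi and Ransford \cite{YoRa} reduced the problem to finite unions of equal discs. A proof for all compact sets has just been given in a preprint of Sarkar \cite{Sa}, which also records the history. We are thus led to the following questions.
\begin{enumerate}
\item[(i)] Are $\kappa$, $\kappa_c$, $\kappa_+$ subadditive? Does the subadditivity of $\gamma$ extend to its Clifford analogue in $\R^n$?
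\item[(ii)] If not, is there at least a constant $C$ such that $\kappa(E\cup F)\le\kappa(E)+C\kappa(F)$ for all $E$, $F$?
\item[(iii)] How does the capacity of a union of small balls depend on their radii and distances?
\end{enumerate}
Question (i) is the counterpart of the classical problem for $\gamma$, and the inequality in (ii) lies between subadditivity and \eqref{semi}. To our knowledge, \eqref{semi} is the best available result for $\kappa$, $\kappa_c$, $\kappa_+$, and no counterexample with $C=1$ is known in any dimension.

We show that the answers to (i) and (ii) are negative. For every $n\ge2$ we find $\theta<1$, finite unions of balls $E$ in a fixed bounded set, and arbitrarily small balls $F$ such that
\[
\kappa(E\cup F)\ge\kappa(E)+\tfrac12\kappa(F)^\theta\,,
\]
and likewise for $\kappa_c$ and $\kappa_+$ (Theorem \ref{thm:main}). If $n\ge3$, subadditivity fails for three equal balls, and this example also covers the Clifford capacity (Corollary \ref{cor:three}).

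The method comes from singular domain perturbation. Within the functional analytic approach of Lanza de Cristoforis (cf., \textit{e.g.}, \cite{La}), Dalla Riva and Musolino \cite{DaMu} study a mixed problem with two moderately close holes. They rescale the integral equations to fixed boundaries, treat the distance and the size-to-distance ratio as independent variables, and apply the analytic Implicit Function Theorem at the degenerate values. We do the same for the nonlinear boundary condition $|K*T|=1$, which identifies the extremal measure for $\kappa$. This answers (iii). We then find that two moderately close holes lose capacity through the field that each exerts on the other, and that a distant charge can reduce the loss. Repeating this effect on many scales gives the exponent $\theta$.

Some other ingredients have known antecedents. Prescribing the modulus of a harmonic gradient on the boundary is the problem of Backus \cite{Ba}, and Proposition \ref{prop:ext} adapts the maximum principle argument used for its uniqueness. Theorem \ref{thm:exp} extends the small disc asymptotics for $\gamma$ of Melnikov \cite{Me} and of \cite{YoRa}, and its upper bound imitates the duality of Garabedian \cite{Ga}. The sign in Corollary \ref{cor:three} reflects the observation of Farag \cite{Fa} that symmetrized Riesz kernels, unlike Menger curvature, need not be positive. No result of \cite{Sa} is used.

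We proceed as follows. Sections \ref{nota} and \ref{prel} contain notation and preliminaries. Section \ref{inteq} is devoted to the integral equations and Section \ref{repr} to the representation theorem and the resulting expansion. In Section \ref{base} we construct a set which benefits from a point charge, and in Section \ref{iter} we prove the main theorem.

\section{Notation}\label{nota}

We fix $\alpha\in]0,1[$. We write $\overline B(x,r)$ for a closed ball, $\mathbb S$ for the unit sphere, $\sigma$ for the surface measure on $\mathbb S$ normalized by $\sigma(\mathbb S)=1$, and $\mathbf e$ for the first coordinate vector. Finite products of normed spaces carry the maximum norm. We set $\Phi(x)\equiv\log|x|$ if $n=2$ and $\Phi(x)\equiv-|x|^{2-n}/(n-2)$ if $n\ge3$, so that $\nabla\Phi=K$.

A \emph{configuration} is a union $E$ of finitely many pairwise disjoint balls $\overline B(x_j,r_j)$, $j=1,\dots,N$. To $\mu\in C^{0,\alpha}(\mathbb S)^N$ we associate the measure $T_\mu$ on $\partial E$ given by
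\[
\langle T_\mu,\varphi\rangle\equiv\sum_{j=1}^Nr_j^s\int_{\mathbb S}\varphi(x_j+r_jy)\mu_j(y)\,d\sigma_y\,.
\]

Let $W\ne\{0\}$ be a finite dimensional Euclidean space and let $c$ be a linear map from $\R^n$ to the symmetric operators on $W$ such that $c(x)^2=|x|^2I$. The Clifford analytic capacity $\gamma_W(E)$ is the supremum of $|\mass T|$ over the $W$-valued distributions $T$ supported in $E$ with $|c(K)*T|\le1$ a.e. For $n=2$, $W=\mathbb C$, and $c(x)w=x\bar w$, one recovers $\gamma$. Multiplying a real distribution by a unit vector of $W$, we see that $\kappa_+\le\kappa\le\gamma_W$.

\section{Preliminaries}\label{prel}

For $\mu\in C^{0,\alpha}(\mathbb S)$ we consider the field $\int_{\mathbb S}K(x-y)\mu(y)\,d\sigma_y$, which is the gradient of a single layer potential.

\begin{lemma}\label{lem:V}
The above field extends continuously to $\mathbb S$ from the exterior and from the interior. Its respective traces $V^+[\mu]$ and $V^-[\mu]$ have the following properties.
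\begin{enumerate}
\item[(i)] $V^\pm$ are bounded from $C^{0,\alpha}(\mathbb S)$ to $C^{0,\alpha}(\mathbb S,\R^n)$, $V^+[\mu](y)-V^-[\mu](y)=\mu(y)y$, and $V^+[1](y)=y$.
\item[(ii)] The operator $P\mu(y)\equiv y\cdot V^+[\mu](y)$ is an isomorphism of $C^{0,\alpha}(\mathbb S)$, and $\int P\mu\,d\sigma=\int\mu\,d\sigma$.
\item[(iii)] If $t\in\R^n$ and $\mu(y)=-\frac ns\,t\cdot y$, then $V^+[\mu](y)+t=\frac ns\big(t-(t\cdot y)y\big)$, and so $P\mu(y)=-t\cdot y$.
\end{enumerate}
\end{lemma}

Statements (i) and (ii) are classical (cf.~Folland \cite[Ch.~3]{Fo}, Miranda \cite{Mi}, and \cite[Lemma 4.1]{DaMu}). Statement (iii) holds because $\int_{\mathbb S}\Phi(x-y)\,t\cdot y\,d\sigma_y=-t\cdot x/(n|x|^n)$ for $|x|>1$.

\begin{lemma}\label{lem:max}
The following statements hold.
\begin{enumerate}
\item[(i)] If $T$ has compact support and $|K*T|\le\lambda$ a.e.~near $\mathrm{supp}\,T$, then $|K*T|\le\lambda$ a.e.~in $\R^n$.
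\item[(ii)] If $E$ is a configuration, then $\kappa_c(E)=\kappa(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Off the support, $|K*T|$ is subharmonic and vanishes at infinity. This gives (i). Now let $T$ be admissible for $\kappa(E)$ and let $T_j$ be its part in the $j$-th ball. For $\lambda<1$, contract $T_j$ towards $x_j$ to a distribution $T_j^\lambda$ with field $(K*T_j)(x_j+(x-x_j)/\lambda)$. Near the $j$-th ball the fields of the other parts are smooth and converge uniformly as $\lambda\to1$. Hence $\sum_jT_j^\lambda$ has a field of modulus at most $1+o(1)$ near $E$, and so everywhere. Its mass is $\lambda^s\mass T$ and its support lies in the interior of $E$. We mollify it and let $\lambda\to1$.
\end{proof}

The next criterion allows us to recognize an extremal measure.

\begin{proposition}\label{prop:ext}
Let $E$ be a configuration, let $\mu\in C^{0,\alpha}(\mathbb S)^N$ be positive, and let $X\equiv K*T_\mu$. Assume that the exterior trace of $X$ on $\partial E$ has modulus $1$ and positive outward normal component, and that the interior trace has modulus at most $1$. Then $\kappa(E)=\kappa_+(E)=\mass{T_\mu}$.
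\end{proposition}
\begin{proof}
The maximum principle gives $|X|\le1$, and thus $\mass{T_\mu}\le\kappa_+(E)$. Suppose that some $T$ admissible for $\kappa(E)$ and some $\lambda\in]0,1[$ satisfy $d\equiv\mass{\lambda T-T_\mu}>0$. Enlarge the balls slightly, so that on the new spheres $|X|>\lambda$ and $X$ still points outwards. The function $w\equiv\Phi*(\lambda T-T_\mu)$ is harmonic off $E$ and equals $d\Phi+O(|x|^{1-n})$ at infinity. Hence it tends to $+\infty$ if $n=2$, and to $0$ through negative values if $n\ge3$. In both cases its minimum over the closed exterior of the enlarged balls is attained on one of the new spheres. At that point $X\cdot\nabla w\ge0$. On the other hand,
\[
X\cdot\nabla w=\lambda X\cdot(K*T)-|X|^2\le|X|(\lambda-|X|)<0\,,
\]
a contradiction.
\end{proof}

In particular, $\kappa$, $\kappa_c$, and $\kappa_+$ take the value $r^s$ on a ball of radius $r$.

\section{Formulation of the extremal problem in terms of integral equations}\label{inteq}

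We shall need to solve the equation $|K*T_\mu+G|=1$ on the outer side of $\partial E$, where $G$ is an external field of class $C^1$ near $E$. For $j\ne k$ we set
\begin{equation}\label{par}
a_{jk}\equiv\frac{r_j}{|x_j-x_k|}\,,\qquad e_{jk}\equiv\frac{x_j-x_k}{|x_j-x_k|}\,,\qquad G_j(y)\equiv G(x_j+r_jy)\,.
\end{equation}
By the homogeneity of $K$, the two traces of $K*T_\mu+G$ at $x_j+r_jy$ are $V^\pm[\mu_j](y)+B_j(y)$, where
\begin{equation}\label{B}
B_j(y)\equiv G_j(y)+\sum_{k\ne j}a_{kj}^s\int_{\mathbb S}K(e_{jk}+a_{jk}y-a_{kj}z)\mu_k(z)\,d\sigma_z\,.
\end{equation}
As in \cite{DaMu}, we now forget the relations between the parameters. We regard $e\in\mathbb S^{N(N-1)}$, $a\in]-\frac14,\frac14[^{N(N-1)}$, and $G=(G_j)\in C^{0,\alpha}(\mathbb S,\R^n)^N$ as independent variables, we write $|a|\equiv\max|a_{jk}|$, and we define a map $\Lambda$ with values in $C^{0,\alpha}(\mathbb S)^N$ by
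\[
\Lambda_j[e,a,G,\mu]\equiv\big|V^+[\mu_j]+B_j\big|^2-1\,.
\]

\begin{proposition}\label{prop:an}
There are $\delta_0,\delta_1,C>0$, depending only on $n$, $N$, $\alpha$, such that for all $e$ and for $|a|<\delta_0$, $\|G\|<\delta_0$ the equation $\Lambda[e,a,G,\mu]=0$ has a unique solution $\mu[e,a,G]$ with $\|\mu-1\|\le\delta_1$. The solution is real analytic in $(e,a,G)$, its first two derivatives with respect to $G$ are bounded by $C$, and
\begin{gather}
\|\mu-1\|\le C(|a|^s+\|G\|)\,,\label{size}\\
\mu_j>0\,,\qquad y\cdot(V^+[\mu_j]+B_j)>0\,,\qquad|V^-[\mu_j]+B_j|\le\tfrac12\qquad\text{on }\mathbb S\,.\label{signs}
\end{gather}
\end{proposition}
\begin{proof}
The kernels in \eqref{B} are real analytic and nonsingular, and $C^{0,\alpha}(\mathbb S)$ is a Banach algebra. Hence $\Lambda$ is real analytic (cf.~\cite{LaMu}). It is a quadratic polynomial in $(G,\mu)$ with bounded coefficients. By Lemma \ref{lem:V}, uniformly in $e$,
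\[
\Lambda[e,a,G,1]=O(|a|^s+\|G\|)\,,\qquad\partial_\mu\Lambda=2P+O(|a|^s+\|G\|+\|\mu-1\|)\,,
\]
where $P$ acts on each component. Thus $\mu\mapsto\mu-(2P)^{-1}\Lambda$ is a contraction of the ball $\|\mu-1\|\le\delta_1$ if first $\delta_1$ and then $\delta_0$ are small. This gives existence, uniqueness, and \eqref{size}. Analyticity follows from the analytic Implicit Function Theorem (cf.~Deimling \cite[Thm.~15.3]{De}), and the bounds on the derivatives follow by differentiating the equation. After shrinking $\delta_0$, \eqref{signs} is a consequence of \eqref{size} and Lemma \ref{lem:V} (i).
\end{proof}

We set $M_j[e,a,G]\equiv\int_{\mathbb S}\mu_j[e,a,G]\,d\sigma$. We call a configuration $E$ \emph{separated} if its parameters \eqref{par} satisfy $|a|<\delta_0$. For such $E$ and for small external fields $G$, we write
\[
T_E[G]\equiv T_{\mu[e,a,G]}\,,\qquad H_E[G]\equiv\mass{T_E[G]}=\sum_jr_j^sM_j[e,a,G]\,.
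\]
By uniqueness, $T_E[G]$ transforms naturally under isometries. In particular, if $E=-E$, then $H_E[G]=H_E[-G(-\,\cdot)]$, and $T_E[G]$ is even whenever $G$ is odd.

\section{A functional analytic representation theorem and an asymptotic expansion}\label{repr}

Propositions \ref{prop:ext} and \ref{prop:an}, together with Lemma \ref{lem:max} (ii), answer question (iii).

\begin{theorem}\label{thm:rep}
Let $E$ be a separated configuration and let $e$, $a$ be as in \eqref{par}. Then
\[
\kappa(E)=\kappa_c(E)=\kappa_+(E)=\sum_{j=1}^Nr_j^sM_j[e,a,0]\,,
\]
where the functions $M_j[\cdot,\cdot,0]$ are real analytic for $|a|<\delta_0$, the value $a=0$ included.
\end{theorem}

No comparability is assumed among the radii or among the distances. To compute the first terms, we set
\[
c_n\equiv\frac n{2s}\,,\qquad t_j\equiv\sum_{k\ne j}a_{kj}^se_{jk}=\sum_{k\ne j}r_k^sK(x_j-x_k)\,.
\]

\begin{lemma}\label{lem:exp}
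Let $|a|\le\delta$. Let each $G_j$ be the restriction to $\mathbb S$ of a divergence free $C^1$ field on $\overline B(0,1)$. Assume that $G_j=g_j+O(\delta^{s+1})$ in $C^{0,\alpha}$, for some vectors $g_j=O(\delta^s)$. Then, as $\delta\to0$,
\[
M_j[e,a,G]=1-c_n|t_j+g_j|^2+O(\delta^{2s+1})\,.
\]
\end{lemma}
\begin{proof}
Let $\nu\equiv\mu_j-1$ and $t\equiv t_j+g_j$. By \eqref{B} and \eqref{size}, we have $\nu=O(\delta^s)$ and $B_j=t+O(\delta^{s+1})$. The equation $\Lambda_j=0$ reads
\begin{equation}\label{quad}
2P\nu+2y\cdot B_j+|V^+[\nu]+B_j|^2=0\,.
\end{equation}
Hence $P\nu=-t\cdot y+O(\delta^{s+1})$, and Lemma \ref{lem:V} gives $V^+[\nu]+B_j=\frac ns(t-(t\cdot y)y)+O(\delta^{s+1})$. Since $B_j$ is divergence free in the unit ball, $y\cdot B_j$ has mean zero. Integrating \eqref{quad}, we obtain
\[
2(M_j-1)=-\frac{n^2}{s^2}\Big(1-\frac1n\Big)|t|^2+O(\delta^{2s+1})\,.\qedhere
\]
\end{proof}

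\begin{theorem}\label{thm:exp}
Let $N$ be fixed and let $\kappa_*$ be any of $\kappa$, $\kappa_c$, $\kappa_+$, $\gamma_W$. Then, as $|a|\to0$,
\[
\kappa_*(E)=\sum_{j=1}^Nr_j^s\big(1-c_n|t_j|^2+O(|a|^{2s+1})\big)\,.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:rep} and Lemma \ref{lem:exp}, only the upper bound for $\gamma_W$ remains. Let $T$ be admissible for $\gamma_W(E)$, let $f\equiv c(K)*T$, and let $\xi\in W$ be a unit vector. Let $c_1,\dots,c_n$ denote, in this proof only, the images under $c$ of the coordinate vectors, and let $\mathcal D\equiv\sum_ic_i\partial_i$. We set
\[
p_k\equiv\frac nst_k\,,\qquad h(x)\equiv\xi+\sum_kr_k^s\,c(K(x-x_k))\,c(p_k)\xi\,.
\]
Since $\mathcal D^2=\Delta$, we have $\mathcal Df=\mathcal Dh=0$ off $E$. Thus the field with components $(c_if)\cdot h$ is divergence free off $E$. We compare its flux at infinity with its flux through spheres which shrink to $\partial E$, and we use $|f|\le1$. This gives
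\[
\mass T\cdot\xi\le\sum_jr_j^s\int_{\mathbb S}|h(x_j+r_jy)|\,d\sigma_y\,.
\]
On the $j$-th sphere, $h=\xi+v$ with $v=c(y)c(p_j)\xi+O(|a|^{2s})$. We have $(c(y)c(p)\xi)\cdot\xi=y\cdot p$, $|c(y)c(p)\xi|=|y||p|$, and
\[
|\xi+v|=1+v\cdot\xi+\tfrac12\big(|v|^2-(v\cdot\xi)^2\big)+O(|v|^3)\,.
\]
By the mean value property of $K$, the $j$-th integral therefore equals
\[
1+\sum_{k\ne j}r_k^sK(x_j-x_k)\cdot p_k+\frac s{2n}|p_j|^2+O(|a|^{3s})\,.
\]
Since $K$ is odd, $\sum_jr_j^s\sum_{k\ne j}r_k^sK(x_j-x_k)\cdot p_k=-\sum_kr_k^st_k\cdot p_k$. Finally, $\frac s{2n}|p_j|^2-t_j\cdot p_j=-\frac n{2s}|t_j|^2$ and $3s\ge2s+1$.
\end{proof}

\begin{corollary}\label{cor:three}
Let $n\ge3$. Let $E\equiv\overline B(2\mathbf e,\epsilon)\cup\overline B(3\mathbf e,\epsilon)$ and $F\equiv\overline B(0,\epsilon)$. If $\epsilon>0$ is small, then
\[
\kappa_*(E\cup F)>\kappa_*(E)+\kappa_*(F)\qquad\forall\kappa_*\in\{\kappa,\kappa_c,\kappa_+,\gamma_W\}\,.
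\]
\end{corollary}
\begin{proof}
Let $p\equiv2^{-s}$ and $q\equiv3^{-s}$. For $E\cup F$ the numbers $\epsilon^{-s}|t_j|$ are $p+q$, $1-p$, $1+q$. For $E$ they are $1$, $1$. By Theorem \ref{thm:exp},
\[
\kappa_*(E\cup F)-\kappa_*(E)-\kappa_*(F)=2c_n\big(p-q-p^2-pq-q^2\big)\epsilon^{3s}+O(\epsilon^{3s+1})\,.
\]
Since $s\ge2$, we have $p\le\frac14$ and $q\le\frac49p$. Hence $p^2+pq+q^2<\frac12p<p-q$.
\end{proof}

\section{A configuration which benefits from a point charge}\label{base}

The goal of this section is a symmetric configuration whose mass increases in the field $mK$ of a small positive charge at the origin. For $n\ge3$, Lemma \ref{lem:exp} suffices. For $n=2$ we use a finer effect: a pair of discs loses more mass in a constant field orthogonal to the line of its centers than in a parallel one.

\begin{lemma}\label{lem:pair}
Let $n=2$ and $A\equiv\overline B(\mathbf e,2a)\cup\overline B(-\mathbf e,2a)$. If $a>0$ is small, then there are numbers $q_\perp>q_\parallel$ such that, for constant fields $t=(t',t'')$,
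\[
H_A[t]=\kappa(A)-q_\parallel t'^2-q_\perp t''^2+O(|t|^3)\,.
\]
\end{lemma}
\begin{proof}
The form of the expansion follows from the two reflection symmetries of $A$. To compare the coefficients, we identify $\R^2$ with $\mathbb C$ and replace each field by its complex conjugate, so that $K$ becomes $1/z$.

We first consider the unit disc alone, in a small holomorphic external field $b_0+b_1\zeta+R(\zeta)$. The field of the density given by Proposition \ref{prop:an} has the form $M\zeta^{-1}+D\zeta^{-2}+\cdots$ for $|\zeta|>1$. We claim that
\begin{equation}\label{MD}
M=1-|b_0|^2-\mathrm{Re}(\bar b_0^2b_1)+O(|b_1|^2+\|R\|)\,,\qquad D=-\bar b_0(1-|b_0|^2)+O(|b_1|+\|R\|)\,.
\end{equation}
By Fourier expansion, a function which is holomorphic for $|\zeta|\ge1$, vanishes at infinity, and has a real coefficient of $\zeta^{-1}$ is the field of a real density. So, by uniqueness, for $b_1=0$ and $R=0$ the total field is
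\[
f=\frac{b_0+\zeta^{-1}}{1+\bar b_0\zeta^{-1}}=b_0+(1-|b_0|^2)(\zeta^{-1}-\bar b_0\zeta^{-2}+\cdots)\,.
\]
For $p,q\in\mathbb C$ and $\lambda\in\R$, the function
\[
\dot f\equiv(1-|b_0|^2)\,\frac{p\zeta+q+i\lambda\zeta^{-1}-\bar q\zeta^{-2}-\bar p\zeta^{-3}}{(1+\bar b_0\zeta^{-1})^2}
\]
satisfies the linearized condition $\mathrm{Re}(\bar f\dot f)=0$ on $\mathbb S$. We take $p=b_1/(1-|b_0|^2)$ and $q=2\bar b_0p$. Then
\[
\dot f=b_1\zeta+\big(i\lambda(1-|b_0|^2)-\bar b_0^2b_1\big)\zeta^{-1}+\cdots,
\]
and we choose $\lambda$ so that the coefficient of $\zeta^{-1}$ is real. Since $\partial_\mu\Lambda$ is invertible, $\dot f$ is the derivative of the total field in the direction $b_1\zeta$. This proves \eqref{MD}.

We return to $A$, for which $a_{12}=a_{21}=a$. Let $b\equiv\bar t$ and $u\equiv1-|b|^2$. We label by $\pm$ the quantities attached to the disc centered at $\pm1$. In the rescaled variable, the field acting on that disc is
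\[
b\pm aM_\mp+a^2D_\mp-a^2M_\mp\zeta+O(a^3)\,.
\]
By \eqref{MD}, $M_\pm=u\mp2au\,\mathrm{Re}\,b+O(a^2)$ and $D_\pm=-\bar bu+O(a)$. Hence this field has $b_0=b\pm au+a^2ub$, $b_1=-a^2u$, and $R=O(a^3)$. A second application of \eqref{MD} yields
\[
\frac{M_++M_-}2=u-a^2u^2-2a^2u|b|^2+a^2u\,\mathrm{Re}(b^2)+O(a^3)=u\big(1-a^2-2a^2(\mathrm{Im}\,b)^2\big)+O(a^3)\,.
\]
The remainder is real analytic in $(a,b)$, so its second derivatives in $b$ are also $O(a^3)$. Since $H_A[t]=2a(M_++M_-)$, we conclude that $q_\perp-q_\parallel=8a^3+O(a^4)$.
\end{proof}

\begin{proposition}\label{prop:base}
Let $n\ge2$. There is a separated configuration $E_0=-E_0$ contained in $\{\frac32<|x|<\frac72\}$ such that $\frac{d}{dm}H_{E_0}[mK]>0$ at $m=0$.
\end{proposition}
\begin{proof}
We shall define symmetric separated configurations $E_0$ which depend on a small $\epsilon>0$ and consist of a fixed number of balls of radius $O(\epsilon)$. We shall show that, for some $\lambda>0$ and for $0<\vartheta\le1$,
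\begin{equation}\label{goal}
H_{E_0}[\vartheta\epsilon^sK]-H_{E_0}[0]=\epsilon^{3s}\big(\lambda\vartheta+O(\vartheta^2)+O(\epsilon)\big)\,.
\end{equation}
This is enough. Indeed, by Proposition \ref{prop:an} the second derivative of $m\mapsto H_{E_0}[mK]$ is $O(\epsilon^s)$. So \eqref{goal} shows that its first derivative at $0$ is $\epsilon^{2s}(\lambda+O(\vartheta)+O(\epsilon/\vartheta))$, which is positive if first $\vartheta$ and then $\epsilon$ are small.

Let $n\ge3$. We take the four balls of radius $\epsilon$ centered at $\pm2\mathbf e$, $\pm3\mathbf e$. Lemma \ref{lem:exp} with $g_j=\vartheta\epsilon^sK(x_j)$ gives \eqref{goal} with
\[
\lambda=4c_n\Big(2^{-s}(1-4^{-s}-5^{-s})-3^{-s}(1+5^{-s}+6^{-s})\Big)>4c_n2^{-s}\Big(\frac78-\frac12\Big)>0\,.
\]

Now let $n=2$. We fix $A$ as in Lemma \ref{lem:pair}, with $a$ small also in terms of the constants of Proposition \ref{prop:an} for $N=2$ and $N=8$. Let $A_2=A_4\equiv A$, and let $A_1=A_3$ be the rotation of $A$ by a right angle. For $\eta\in]0,1[$ to be fixed, we set
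\[
z_1=-z_3\equiv2\mathbf e\,,\qquad z_2=-z_4\equiv(2+\eta)\mathbf e\,,\qquad E_0\equiv\bigcup_{j=1}^4(z_j+\epsilon A_j)\,.
\]
Let $T_j$ be the part of $T_{E_0}[\vartheta\epsilon K]$ on $z_j+\epsilon A_j$, transported to $A_j$ and divided by $\epsilon$. By uniqueness, $T_j=T_{A_j}[G^j]$, where
\[
G^j(x)\equiv\vartheta\epsilon K(z_j+\epsilon x)+\epsilon\sum_{k\ne j}\int K\big(z_j-z_k+\epsilon(x-y)\big)\,dT_k(y)\qquad\forall x\in\overline B(0,2)\,.
\]
In the $C^1$ norm, $G^j$ is a constant of size $O(\epsilon)$ plus $O(\epsilon^2)$. The measure $T_{A_j}[0]$ is even, and the differential $dH_{A_j}[0]$ vanishes on constants. Thus $T_j$ has mass $\kappa(A)+O(\epsilon^2)$ and first moments $O(\epsilon)$. It follows that
\[
G^j(x)=\epsilon\big(\tau_j+\vartheta K(z_j)\big)+\epsilon^2\big(L_j+\vartheta DK(z_j)\big)x+O(\epsilon^3)\,,
\]
where $\tau_j\equiv\kappa(A)\sum_{k\ne j}K(z_j-z_k)$ and $L_j\equiv\kappa(A)\sum_{k\ne j}DK(z_j-z_k)$. The vectors $\tau_j$ and $K(z_j)$ are parallel to $\mathbf e$. We set $q_1=q_3\equiv q_\perp$ and $q_2=q_4\equiv q_\parallel$. Since $H_{E_0}[\vartheta\epsilon K]=\epsilon\sum_jH_{A_j}[G^j]$, Taylor's formula gives \eqref{goal} with
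\[
\lambda=\sum_{j=1}^4\Big(dH_{A_j}[0]\big(x\mapsto DK(z_j)x\big)-2q_j\,\tau_j\cdot K(z_j)\Big)\,.
\]
As $\eta\to0$, the terms containing $dH_{A_j}[0]$ stay bounded, while $\tau_1=-\kappa(A)\mathbf e/\eta+O(1)$ and $\tau_2=\kappa(A)\mathbf e/\eta+O(1)$. Hence
\[
\lambda=2\kappa(A)(q_\perp-q_\parallel)/\eta+O(1)\,,
\]
and we fix $\eta$ so small that $\lambda>0$.
\end{proof}

\section{Growth of the capacity under the addition of a small ball}\label{iter}

We now nest copies of $E_0$. Each copy multiplies the charge that it surrounds by a factor larger than one.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $E_0$ be as in Proposition \ref{prop:base}. There are $\rho,\theta\in]0,1[$ such that, for every $L\in\mathbb N$, the disjoint sets
\[
E\equiv\bigcup_{i=0}^L\rho^iE_0\,,\qquad F\equiv\overline B(0,\rho^{L+1})
\]
satisfy
\[
\kappa_*(E\cup F)\ge\kappa_*(E)+\tfrac12\kappa_*(F)^\theta\qquad\forall\kappa_*\in\{\kappa,\kappa_c,\kappa_+\}\,.
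\]
Consequently, none of $\kappa$, $\kappa_c$, $\kappa_+$ is subadditive, and for none of them is there a constant $C$ such that $\kappa_*(E\cup F)\le\kappa_*(E)+C\kappa_*(F)$ for all compact sets $E$, $F$.
\end{theorem}
\begin{proof}
Let $\mathcal X$ be the space of even measures $T_\mu$ on $\partial E_0$, with the norm of $\mu$. Let $\mathcal G$ be the space of odd $C^1$ fields on $\{1\le|x|\le4\}$. Then $\mathbf T\equiv T_{E_0}$ is real analytic from a neighborhood of $0$ in $\mathcal G$ to $\mathcal X$. We set
\[
\xi_*\equiv d\mathbf T[0]K\,,\qquad g\equiv1+\mass{\xi_*}\,,\qquad g_1\equiv(1+g)/2\,.
\]
By Proposition \ref{prop:base}, $g>g_1>1$. Below, $\rho\le\frac18$ is small, and neither $C$ nor the required smallness depends on $L$. The constants $C$ do not depend on $\rho$ either.

\emph{Step 1: solution on all scales.} If $T\in\mathcal X$, then $K*T$ is odd and smooth on $\overline B(0,1)$. Taylor expansion at $0$ and at infinity gives, for integers $d\ge1$,
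\begin{equation}\label{scales}
\|(K*T)(\rho^d\,\cdot)\|_{\mathcal G}\le C\rho^d\|T\|\,,\qquad\|(K*T)(\rho^{-d}\,\cdot)-\rho^{ds}\mass TK\|_{\mathcal G}\le C\rho^{d(s+1)}\|T\|\,.
\end{equation}
For $0\le m\le\rho^{(L+1)s}$, we consider the system
\begin{equation}\label{sys}
T_i=\mathbf T[G^i]\,,\qquad G^i\equiv m\rho^{-is}K+\sum_{l\ne i}(K*T_l)(\rho^{i-l}\,\cdot)\,,\qquad i=0,\dots,L\,.
\end{equation}
On the set $\max_i\|T_i-\mathbf T[0]\|\le1$, \eqref{scales} gives $\|G^i\|_{\mathcal G}\le C\rho$ and shows that $(T_i)\mapsto(\mathbf T[G^i])$ is a contraction. So \eqref{sys} has a solution there.

We transport $T_i$ to $\rho^i\partial E_0$, multiply it by $\rho^{is}$, and sum over $i$. We obtain a positive measure $S_m$ on $\partial E$ with field $\sum_i(K*T_i)(\rho^{-i}x)$. By construction, the exterior trace of $K*S_m+mK$ on $\partial E$ has modulus $1$, and \eqref{signs} holds on each sphere. Proposition \ref{prop:ext} then gives
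\begin{equation}\label{kE}
\kappa(E)=\kappa_+(E)=\mass{S_0}\,.
\end{equation}
From now on $m\equiv\frac12\rho^{(L+1)s}=\frac12\kappa(F)$. The uniform measure of mass $m$ on $\partial F$ has field $mK$ outside $F$ and $0$ inside, so its traces have modulus at most $\frac12$. Moreover, $|K*S_m|\le C\rho\le\frac12$ on $F$. By the maximum principle, the sum of this measure and $S_m$ is admissible. Hence
\begin{equation}\label{kEF}
\kappa_+(E\cup F)\ge m+\mass{S_m}\,.
\end{equation}

\emph{Step 2: an approximate recursion.} Let $(T_i,G^i)$ and $(\tilde T_i,\tilde G^i)$ solve \eqref{sys} with charges $0$ and $m$, respectively. We set
\[
\xi_i\equiv\rho^{is}(\tilde T_i-T_i)\quad(0\le i\le L)\,,\qquad Q_i\equiv m+\sum_{l>i}\mass{\xi_l}\quad(-1\le i\le L)\,.
\]
Thus $Q_L=m$ and, by \eqref{kE} and \eqref{kEF}, $\kappa_+(E\cup F)-\kappa(E)\ge Q_{-1}$. By \eqref{scales},
\[
\big\|\rho^{is}(\tilde G^i-G^i)-Q_iK\big\|_{\mathcal G}\le C\sum_{l\ne i}\rho^{|i-l|}\|\xi_l\|\,.
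\]
On the segment from $G^i$ to $\tilde G^i$ we have $d\mathbf T=d\mathbf T[0]+O(\rho)$. Therefore
\begin{equation}\label{xi}
\|\xi_i-Q_i\xi_*\|\le C\rho|Q_i|+C\sum_{l\ne i}\rho^{|i-l|}\|\xi_l\|\,.
\end{equation}
Let $w\equiv3g$. For $0\le i\le L$ we set
\[
\hat\xi_i\equiv\max_{0\le l\le L}w^{-|i-l|}\|\xi_l\|\,,\qquad\hat Q_i\equiv\max_{0\le l\le L}w^{-|i-l|}|Q_l|>0\,.
\]
Then $\hat\xi_l\le w^{|i-l|}\hat\xi_i$ and $\hat Q_l\le w^{|i-l|}\hat Q_i$. The sum in \eqref{xi} is at most $C\rho\hat\xi_i$, and so $\|\xi_l\|\le C|Q_l|+C\rho\hat\xi_l$ for every $l$. We multiply by $w^{-|i-l|}$ and maximize over $l$ to obtain $\hat\xi_i\le C\hat Q_i+C\rho\hat\xi_i$. Hence $\hat\xi_i\le C\hat Q_i$. Since $Q_{i-1}=Q_i+\mass{\xi_i}$, \eqref{xi} now gives
\begin{equation}\label{rec}
|Q_{i-1}-gQ_i|\le C\rho\,\hat Q_i\qquad\forall i\in\{0,\dots,L\}\,.
\end{equation}

\emph{Step 3: we have $\hat Q_i=|Q_i|$.} Suppose that the maximum defining $\hat Q_i$ is attained at some $l\ne i$. Then $\hat Q_l\le w^{|i-l|}\hat Q_i=|Q_l|$. Let $l'$ be the neighbor of $l$ in the direction of $i$, so that $\hat Q_{l'}\le w|Q_l|$. If $l'=l-1$, then \eqref{rec} gives $|Q_{l'}|\ge(g-C\rho)|Q_l|$. If $l'=l+1$, it gives $|Q_l|\le g|Q_{l'}|+C\rho w|Q_l|$. In both cases $|Q_{l'}|\ge|Q_l|/(2g)$, and thus
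\[
w^{-|i-l'|}|Q_{l'}|\ge\frac w{2g}\hat Q_i>\hat Q_i\,,
\]
a contradiction.

\emph{Step 4: conclusion.} By \eqref{rec}, Step 3, and descending induction from $Q_L=m>0$, we have $Q_{i-1}\ge g_1Q_i$ for all $i\in\{0,\dots,L\}$. Hence
\[
\kappa_+(E\cup F)-\kappa(E)\ge g_1^{L+1}m=\tfrac12\kappa(F)^\theta\,,\qquad\theta\equiv1-\frac{\log g_1}{s\,|\log\rho|}\in]0,1[\,.
\]
By \eqref{kE} and Lemma \ref{lem:max} (ii), the three capacities agree on $E$ and on $F$, and $\kappa_+\le\kappa=\kappa_c$ on $E\cup F$. So the inequality holds for each of them. The last assertion follows by letting $L\to\infty$.
\end{proof}

\begin{remark}
We have determined neither the best constant in \eqref{semi} nor the smallest possible exponent $\theta$. For $\gamma_W$ with $n\ge3$ we have disproved subadditivity, but we make no claim on the analogue of question (ii).
\end{remark}

\end{document}
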